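\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\hyp{\mathcal H}
\def\hypbar{\overline{\mathcal H}}
\def\calo{\mathcal O}
\def\calz{\mathcal Z}
\def\caln{\mathcal N}
\def\calt{\mathcal T}
\def\calb{\mathcal B}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\GG{\mathbb G}
\def\eps{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The integral Chow ring of the moduli stack\\
of stable hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Building on \cite{arsivi} and \cite{corhar}, Cornalba \cite{cor} proved that the Picard group of the stack $\hypbar_g$ of stable hyperelliptic curves of genus $g\ge 2$ is free abelian of rank $g$, and described it by generators and relations. For smooth curves, the step from divisors to cycles of arbitrary codimension has been taken. The integral Chow ring of $\hyp_g$ was computed by Vistoli \cite{vis} for $g=2$, by Edidin and Fulghesu \cite{efeven} for even $g$, and by Fulghesu and Viviani \cite{fuvi} and Di~Lorenzo \cite{dilo} for odd $g$. For stable curves much less is available. The rational Chow ring of $\hypbar_g$ is the symmetric part of the one of $\overline M_{0,2g+2}$, which was found by Keel \cite{keel}. The integral ring appears to be known only for $g=2$, by work of Larson \cite{lar} and of Di~Lorenzo and Vistoli \cite{dlv}; Pernice's calculations in genus three \cite{pern3} require $6$ to be invertible.

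In this paper we give a presentation of the ring $\CH^*(\hypbar_g)$, with integer coefficients, for every $g\ge 2$ (Theorem \ref{mainthm}). The generators are symmetric polynomials in boundary divisors. Apart from one linear equation, the relations come from permanents of matrices of linear forms. Each Chow group is thus the cokernel of an explicit finite matrix. In codimension one this gives back Cornalba's theorem, and in codimension two it gives
$$
\CH^2(\hypbar_g)\cong \ZZ^{g(g-1)}\oplus\ZZ/24\oplus(\ZZ/2)^{\lfloor g/2\rfloor}
$$

We pass from binary forms to stable curves by lowering, one step at a time, the multiplicity allowed to the branch points. This tower goes back to Hassett \cite{has} and, for hyperelliptic curves, to Fedorchuk \cite{fed}. Its steps are weighted blow-ups along self-intersecting centres. Blow-ups of this kind were treated with rational coefficients in \cite{mumu}, and those with embedded centres were treated integrally in \cite{arob}. Over $\ZZ$ the self-intersections are the main difficulty, since they bring in Chow rings of wreath products (cf.~\cite{tot}). We handle them by keeping track of all decompositions of the branch divisor at once. The use of twisted conics at the top of the tower, and the patching of Chow rings along strata whose normal Euler class is not a zero divisor, come from \cite{dlv}.

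The ground field is $\CC$, and Chow rings are those of Edidin and Graham \cite{eg}. We set $n=2g+2$ and $N=\{1,\dots,n\}$. We put $\eps_m=1$ for even $m$, $\eps_m=2$ for odd $m$, and $\eps_S=\eps_{|S|}$ for a finite set $S$. The symbol $(a)_b$ means $a(a-1)\cdots(a-b+1)$, and $f$ is always the projection of a universal curve.

\medskip
A \textit{branch datum} is a triple $(P,L,W)$, where $P$ is a balanced twisted nodal curve of genus zero, $L$ is a line bundle on $P$, and $W\in|L^2|$ is a divisor of degree $n$ which avoids the nodes. A node divides $W$ in two parts, and the smaller of their degrees is the \textit{weight} of the node. We require that the nodes of odd weight have stabilizer $\ZZ/2$, that all other points have trivial stabilizer, and that $\omega_P\otimes L$ have positive degree on every component. In a family, $\calo(W)\otimes L^{-2}$ comes from a line bundle on the base, whose class we call $\theta$. We shall use the following stacks of branch data.
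$$
\begin{array}{llcc}
&&\mbox{weights of the nodes}&\mbox{multiplicities of $W$}\\
X_m&(2\le m\le g)&>m&\le m\\
Y_m&(3\le m\le g)&\ge m&\le m\\
Y_{g+1}&&g+1&\mbox{arbitrary}
\end{array}
$$
They are smooth over the stack of twisted curves, which is smooth with normal crossings boundary \cite{ols}. They are quotient stacks, because automorphisms act faithfully on the sections of high powers of $\omega_P\otimes L$. The stack $X_m$ is open in $Y_{m+1}$. A trivialization of $\calo(W)\otimes L^{-2}$ defines a double cover of $P$, and this identifies $\hypbar_g$ with the $\GG_m$-torsor of class $\theta$ over $X_2$ (see \cite[\S 2]{pern}). Hence
\begin{equation}\label{torsor}
\CH^*(\hypbar_g)=\CH^*(X_2)/(\theta)
\end{equation}

Decompositions of $W$ will be indexed by \textit{patterns}. A pattern is a pair $(\pi,G)$, where $\pi$ is a partition of $N$ and $G\subset S_n$ is a subgroup preserving $\pi$, subject to one condition: a permutation which agrees on each block with some element of $G$ belongs to $G$. It follows that $G$ induces on the set of blocks the product of the full symmetric groups of its orbits. We call these the orbits of the pattern, and write $w_O$ for the common size of the blocks in an orbit $O$. The partition into singletons is $\pi_0$.

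If $X$ is one of the stacks above, $X(\pi,G)$ parametrizes objects of $X$ together with a decomposition
$$
W=\sum_O w_OW_O
$$
where $W_O$ is an effective divisor of degree $|O|$. Thus one places a point on $P$ for each block, and forgets the ordering within each orbit. This stack is again smooth over the stack of twisted curves, and $X(\pi_0,S_n)=X$.

Let $(\pi',H)$ be another pattern, with $\pi'$ coarser than or equal to $\pi$ and $H\subset G$. There is a finite morphism $X(\pi',H)\to X(\pi,G)$. Pullback along it will be called \textit{restriction}, and omitted from the notation. When $\pi'=\pi$ the morphism is flat, of a degree $d$ dividing $[G:H]$, and we define the \textit{transfer} $\tr_H^G$ to be $[G:H]/d$ times the pushforward. Restrictions and transfers are transitive and are compatible with the action of $S_n$, under which $G$ acts trivially on $X(\pi,G)$. They satisfy the projection formula, and the restriction of $\tr_{G_1}^G(\alpha)$ to $(\pi',H)$ is given by the double coset formula
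$$
\sum_{s\in H\backslash G/G_1}\tr_{H\cap sG_1s^{-1}}^{H}(s\alpha)
$$
Indeed, both operations are induced by cycles which are finite over $X(\pi',H)$, and over $X(\pi',1)$ both cycles become the sum of the graphs indexed by $G/G_1$. Any collection of graded rings $K(\pi,G)$ with operations obeying these rules will be called a \textit{system}. The one just described is denoted by $\CH^*X$.

Next we explain how to adjoin boundary divisors to a system $K$. Let $M$ be a set of positive integers, and take a variable $D_S$ of degree one for each $S\subset N$ whose size belongs to $M$. A \textit{$\pi$-monomial} is a product $\mu=\prod D_S^{k_S}$ whose sets, that is, the $S$ with $k_S>0$, are unions of blocks of $\pi$ and are pairwise nested or disjoint. All other products are declared to be zero. Let $\pi\mu$ be the partition obtained by merging the blocks within each set of $\mu$, and let $G_\mu$ be the stabilizer of $\mu$ in $G$. Then $(\pi\mu,G_\mu)$ is a pattern. We let $K\langle M\rangle(\pi,G)$ be the group of finite $G$-invariant sums $\sum\alpha_\mu\mu$ with $\alpha_\mu\in K(\pi\mu,G_\mu)$, so that
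$$
K\langle M\rangle(\pi,G)=\bigoplus_{\mu \bmod G}K(\pi\mu,G_\mu)
$$
These sums are handled like polynomials, except that a sum over an orbit is replaced by a transfer. More precisely, restriction acts on the coefficients, and the coefficient of $\mu$ in a product $\alpha\beta$ is
$$
\sum\tr_{G_{\mu'}\cap G_{\mu''}}^{G_\mu}(\alpha_{\mu'}\beta_{\mu''})
$$
where the sum is over the factorizations $\mu=\mu'\mu''$ modulo $G_\mu$. Finally, let $(\pi\mu,H)$ be a pattern with $H\subset G_\mu$. We define an additive map $\beta\mapsto\tr_H^G(\mu\beta)$ from $K\langle M\rangle(\pi\mu,H)$ to $K\langle M\rangle(\pi,G)$ by sending the $H$-orbit sum of $\alpha\nu$ to the $G$-orbit sum of $\tr_{H_\nu}^{G_{\mu\nu}}(\alpha)\,\mu\nu$. For $\mu=1$ this is the transfer.

In the language of Dress \cite{dress}, we are evaluating $K$ on the $G$-set of monomials, and multiplying by restriction to the set of pairs followed by transfer. The double coset formula says that transfer commutes with base change. Applying it to the sets of pairs and triples of monomials shows that $K\langle M\rangle$ is a system, and that $K\langle M\rangle\langle m\rangle=K\langle M\cup\{m\}\rangle$ when $m$ is smaller than all members of $M$. In the same way, $\tr(\mu\tr(\nu\beta))=\tr(\mu\nu\beta)$, and
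\begin{equation}\label{projection}
\alpha\cdot\tr(\mu\beta)=\tr(\mu\,\alpha\beta)
\end{equation}
provided no set occurring in $\alpha$ is properly contained in a set of $\mu$.

We come to the elements from which the relations are made. Let $A$ and $B$ be $G$-invariant collections of $j$ blocks of $\pi$, repetitions being allowed. They determine divisors $W_A$ and $W_B$ of degree $j$, and we put
$$
\Delta(A,B)=c_j\big(f_*(\calo(W_A)|_{W_B})\big)\in\CH^jX(\pi,G)
$$
The canonical section of this bundle vanishes exactly where $W_A=W_B$. For a $\pi$-monomial $\mu=\prod D_S^{k_S}$, let $a_S$ and $b_S$ be the numbers of members of $A$ and $B$ contained in $S$, let $k'_S=\sum_{T\subsetneq S}k_T$, and put
$$
q_\mu=\prod_S(-\eps_S)^{k_S}\,k_S!\binom{a_S-k'_S}{k_S}\binom{b_S-k'_S}{k_S}
$$
When $q_\mu\ne0$, let $A_\mu$ be obtained from the image of $A$ in $\pi\mu$ by removing, for each set $S$ of $\mu$, $k_S$ copies of the block containing $S$. Define $B_\mu$ likewise, and set
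\begin{equation}\label{defper}
\per(A,B)=\sum_\mu q_\mu\,\Delta(A_\mu,B_\mu)\,\mu\ \in\ (\CH^*X)\langle M\rangle(\pi,G)
\end{equation}
If $G$ is trivial, $\Delta(A,B)$ is the permanent of the matrix $(\Delta(a,b))_{a\in A,b\in B}$, and (\ref{defper}) is the expansion of the permanent of the matrix of linear forms
$$
\ell_{ab}=\Delta(a,b)-\sum_{S\supset a\cup b}\eps_SD_S
$$

From now on $K$ stands for the system $\CH^*Y_{g+1}$, which is computed in Propositions \ref{even} and \ref{odd} below, and $R$ stands for $K\langle 3,\dots,g\rangle$.

\begin{thm}\label{mainthm}
For every $g\ge 2$, the graded ring $\CH^*(\hypbar_g)$ is the quotient of $R(\pi_0,S_n)$ by the ideal generated by $\theta$ and by the elements
\begin{gather}
\tr_G^{S_n}\big(\beta\,\per(A,B)\per(A,C)\big)\label{triple}\\
\tr_G^{S_n}\big(\mu\,\beta\,\per(A,B)\big)\label{node}
\end{gather}
In (\ref{triple}), $A,B,C$ are distinct orbits of equal cardinality of a pattern $(\pi_0,G)$, and $\beta\in R(\pi_0,G)$. In (\ref{node}), $A,B$ are distinct orbits of equal cardinality of a pattern $(\pi_0\mu,G)$, where $G$ fixes the monomial $\mu$; moreover $w_A>1$, $w_A\ge w_B$, and $\beta\in R(\pi_0\mu,G)$. The sum of the $D_S$ with $|S|=m$ is the class of the divisor of curves with a node of weight $m$.
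\end{thm}
Relations (\ref{triple}) say that three branch points cannot meet, and relations (\ref{node}) that nothing can meet a node. The cardinality of $A$ is the number of places where this happens simultaneously.

\medskip
To make the theorem explicit we must describe $K$. A curve in $Y_{g+1}$ has at most one node. Over the stack of smooth pairs $(P,L)$, the stack $Y_{g+1}(\pi,G)$ is a bundle with fibre $\prod_O\PP^{|O|}$. Call \textit{halving} a partition $e=\{S,S^c\}$ of $N$ in two unions of blocks of size $g+1$. The nodal curves form disjoint smooth divisors $Z_e$, one for each $G$-orbit of halvings; let $\delta$ be the class of their union. We say that $e$ is \textit{symmetric} if it divides every orbit in equal parts. In this case $Z_e$ is an affine space bundle over $B\Aut(P,L)$. Otherwise it is an affine space bundle over the classifying stack of the subgroup which preserves each component of $P$.

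Let $K^0(\pi,G)$ be the $GL_2$-equivariant Chow ring of $\prod_O\PP^{|O|}$. It is the subring of
$$
\ZZ[v_1,v_2,\,x_b:b\in\pi]/(x_b^2-v_1x_b+v_2)
$$
generated by $v_1$, $v_2$ and the sums $h_O=\sum_{b\in O}x_b$. These rings form a system, in which restriction identifies the variables of merged blocks and transfer is the sum over cosets. For a halving $e=\{S,S^c\}$ we put $\gamma_e=x_S+x_{S^c}-v_1\in K^0(e,G_e)$.

\begin{prop}\label{even}
Let $g$ be even. Adjoin to $K^0$, by the rules above, one variable $D_e$ for each halving, with $\pi D_e=e$ and $D_eD_{e'}=0$ for $e\ne e'$. Then $K$ is obtained by imposing, on the coefficients of the positive powers of $D_e$, the relations
$$
2\gamma_e=\gamma_e(\gamma_e+v_1)=0\ \mbox{ if $e$ is symmetric},\qquad \gamma_e=0\ \mbox{ otherwise}
$$
One has $\delta=\sum D_e$ and $\theta=\sum_{a\in N}x_a-(g+2)v_1-\delta$. The class $\Delta(a,b)$ is $x_a+x_b-v_1-\sum D_e$, where $e$ runs through the halvings which do not separate $a$ from $b$. The class $\Delta(A,B)$ is the permanent of the matrix of these forms, except that $\sum_e\gamma_eD_e$ must be added when $|A|=2$.
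\end{prop}

When $g$ is odd, $L\otimes\omega^{(g+1)/2}$ comes from a line bundle on the base, of class $\tau$. Let $c_1,c_2,c_3$ be the Chern classes of $E=f_*\omega^{-1}$. The bundle $E_d=f_*\omega^{-d}$ is the quotient of $\Sym^dE$ by $\Sym^{d-2}E\otimes\det E$. A maximal torus of $\Aut(P,L)$ fixes two smooth points of $P$, with tangent weights $t'$ and $t''$, and $t'+t''=0$ if $P$ is smooth. Placing each block at one of the two points, according to a halving if $P$ is nodal, gives a \textit{fixed datum}. A class has a \textit{value} at every fixed datum, which is a polynomial in $\tau,t',t''$. For instance, the values of $c_1,c_2,c_3$ are $t'+t''$, $t't''$, $0$. Restriction preserves values, and transfer sums them over cosets.

\begin{prop}\label{odd}
Let $g$ be odd, and let $K'$ be the Chow ring of the complement in $Y_{g+1}(\pi,G)$ of the non-symmetric $Z_e$.

{\rm (i)} If some orbit $O$ has odd cardinality $2d+1$, then $K'=K^0(\pi,G)[\tau]/(h_O-dv_1)$, with $c_1=c_3=0$ and $c_2=4v_2-v_1^2$. If every orbit $O$ has even cardinality $2d_O$, then $K'$ is generated by $\tau,c_1,c_2,c_3$ and the classes $z_O$ of $f_*(\omega^{d_O}(W_O))$, and its relations are generated by
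\begin{gather*}
4c_3,\qquad 2c_1c_3,\qquad c_1^2c_3,\qquad c_{top}(E_{d_O}\otimes\calo(z_O)),\\
c_1z_O,\qquad 2d_Oc_3,\qquad 2c_3z_O+d_Oc_1c_3
\end{gather*}

{\rm (ii)} $K(\pi,G)$ is the ring of collections consisting of a class $\alpha\in K'$ and, for each non-symmetric $Z_e$, a polynomial in $\ZZ[\tau,t',t'']$ which reduces modulo $t'+t''$ to the value of $\alpha$ at the smooth fixed datum given by $e$.

{\rm (iii)} In $K(\pi_0,S_n)$ one has $\theta=z_N-2\tau$. If $a',b'$ members of $A,B$ lie at the first fixed point and $a'',b''$ at the second, the value of $\Delta(A,B)$ is $(a')_{b'}(a'')_{b''}(t')^{b'}(t'')^{b''}$. In the first case of {\rm (i)} the values determine this class. In the second its image in $K'$ is $c_{2d}(E_d\otimes\calo(z_A)-\calo(z_A-z_B))$, where $2d=|A|$ and $z$ is extended additively to sums of orbits.

{\rm (iv)} Classes of degree at most two are determined by their values, and together with $c_3$ they generate $K(\pi,G)$; this determines all restrictions. All transfers can be computed recursively from those in degree at most two, by transitivity and the projection formula.
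\end{prop}

The theorem rests on the following description of one step of the tower. We prove it, together with the two propositions, at the end of the paper.

\begin{lemma}\label{mainlemma}
For $3\le m\le g$ there is an isomorphism of systems
$$
\sigma:(\CH^*X_m)\langle m\rangle\longrightarrow\CH^*Y_m
$$
which carries $\per(A,B)$ to $\Delta(A,B)$. It preserves $\theta$ and the boundary classes of weight greater than $m$, and sends $\sum D_S$ to the boundary class of weight $m$.
\end{lemma}

\noindent\textit{Proof of Theorem \ref{mainthm}}. For $2\le m\le g$ put $R_m=K\langle m+1,\dots,g\rangle$, and write $\per_m$ for the permanent formed in $R_m$. Thus $R_g=K$, $R_{m-1}=R_m\langle m\rangle$, and $R_2=R$. By (\ref{defper}),
\begin{equation}\label{iterate}
\per_{m-1}(A,B)=\sum_\lambda q_\lambda\per_m(A_\lambda,B_\lambda)\,\lambda
\end{equation}
where $\lambda$ runs through the monomials in the variables of size $m$. By descending induction, Lemma \ref{mainlemma} yields surjective homomorphisms of systems
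$$
R_m\longrightarrow\CH^*Y_{m+1}\longrightarrow\CH^*X_m
$$
which send $\per_m(A,B)$ to $\Delta(A,B)$. Let $I_m$ be the kernel of the composition. We claim that, if the blocks of $\pi$ have size at most $m$, the group $I_m(\pi,G)$ is spanned by the elements
\begin{align}
&\tr_H^G\Big(\beta\prod_{i=2}^r\per_m(A_1,A_i)\Big)&&\mbox{with }w_{A_1}+\dots+w_{A_r}>m\label{first}\\
&\tr_H^G\big(\mu\,\beta\,\per_m(A_1,A_2)\big)&&\mbox{with }w_{A_1}>m\label{second}
\end{align}
Here the $A_i$ are distinct orbits of equal cardinality of a pattern $(\pi,H)$, respectively $(\pi\mu,H)$, numbered so that $w_{A_1}$ is largest, and $\beta$ is any element of $R_m$ for that pattern. We refer to these as relations of level $m$. The theorem follows from (\ref{torsor}) and the case $m=2$, $\pi=\pi_0$, since superfluous factors in (\ref{first}) can be absorbed in $\beta$.

We first check that the relations belong to $I_m$. Call \textit{diagonal} the locus $W_{A_1}=\dots=W_{A_r}$. It is smooth of the expected codimension, so its class is $\prod_{i\ge2}\Delta(A_1,A_i)$. In the situation of (\ref{first}) the diagonal of $X_m(\pi,H)$ is empty, which settles this case. For (\ref{second}), put $w=w_{A_1}$ and write $\mu=\lambda\nu$, where $\nu$ collects the variables of size greater than $w$. The sets of $\nu$ are disjoint from the members of $A_1$ and $A_2$. So, by (\ref{projection}), we may absorb $\nu$ in $\beta$, after replacing $H$ with the stabilizer in $G_\lambda$ of $A_1$ and $A_2$. Now $\per_m(A_1,A_2)$ involves only variables of size greater than $w$. It therefore equals $\per_w(A_1,A_2)$, which lies in $I_w$ by the previous case. Viewed in $R_w\langle m+1,\dots,w\rangle$, our element thus has all its coefficients in $I_w$, and hence it lies in $I_m$.

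Next we show that restriction to a diagonal is surjective on the Chow rings of all our stacks. For $Y_{g+1}$, the diagonal is a retract over the locus of smooth curves. Moreover, its nodal divisors are cut out transversally by distinct divisors $Z_e$, and have the same Chow rings as these. This gives surjectivity for $Y_{g+1}$. The property passes from $Y_{m+1}$ to its open substack $X_m$. To pass from $X_m$ to $Y_m$, write the diagonal as $Y_m(\pi',H')$, where $\pi'$ merges the $A_i$ along chosen bijections and $H'$ is the stabilizer of $\pi'$ in $H$. If $\lambda$ is a $\pi'$-monomial in the variables of size $m$, its $H$-orbit contains a single $H'$-orbit of $\pi'$-monomials, and $X_m(\pi'\lambda,H'_\lambda)$ is a diagonal in $X_m(\pi\lambda,H_\lambda)$, or the whole of it. So we conclude by Lemma \ref{mainlemma}.

Consider now an object of $Y_{m+1}(\pi,G)$, defined over a field, which has a geometric point of multiplicity greater than $m$. Let $r_O$ be the multiplicity of this point in $W_O$. The geometric points with exactly these multiplicities form a divisor, of degree $j$ say, defined over the same field. Choose $r_O$ disjoint subsets of cardinality $j$ in each $O$, call all these subsets $A_1,\dots,A_r$, and let $H$ be their common stabilizer in $G$. Then our object lifts to the diagonal of $Y_{m+1}(\pi,H)$, and $\tr_H^G$ is the pushforward. These diagonals therefore form an envelope of the complement of $X_m(\pi,G)$. By the surjectivity just proved and the projection formula, the kernel of $\CH^*Y_{m+1}(\pi,G)\to\CH^*X_m(\pi,G)$ is spanned by the images of the elements (\ref{first}). In particular, the claim holds for $m=g$.

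Assume the claim for $m$, and let the blocks of $\pi$ have size less than $m$. It remains to show that the kernel $J$ of $R_{m-1}(\pi,G)\to\CH^*Y_m(\pi,G)$ lies in the span of the relations of level $m-1$. By Lemma \ref{mainlemma},
\begin{equation}\label{kernel}
J=\bigoplus_{\lambda\bmod G}I_m(\pi\lambda,G_\lambda)
\end{equation}
where $\lambda$ is a monomial in the variables of size $m$. So $J$ is spanned by the elements $\tr(\lambda\rho)$, with $\rho$ a relation of level $m$. Suppose that $\rho$ is of the form (\ref{second}), or of the form (\ref{first}) with $w_{A_1}=m$. Then $\per_m(A_1,A_2)=\per_{m-1}(A_1,A_2)$, and $\tr(\lambda\rho)$ is a relation (\ref{second}) of level $m-1$. In the remaining case the members of the $A_i$ are blocks of $\pi$ disjoint from the sets of $\lambda$. If $H''$ is the stabilizer of the $A_i$ in $G$, formula (\ref{projection}) gives
$$
\tr(\lambda\rho)=\tr_{H''}^G\Big(\tr_H^{H''}(\lambda\beta)\prod_{i=2}^r\per_m(A_1,A_i)\Big)
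$$
Replace $\per_m$ with $\per_{m-1}$ on the right. The result is a relation (\ref{first}) of level $m-1$, and it lies in $J$, because the corresponding diagonal of $Y_m$ is empty. By (\ref{iterate}), it differs from $\tr(\lambda\rho)$ by an element of $J$ each of whose monomials has more sets of size $m$ than $\lambda$. In view of (\ref{kernel}), descending induction on the number of these sets finishes the proof.

\hfill q.e.d.

\medskip
Relations (\ref{triple}) and (\ref{node}) have degree at least two. Thus the Picard group of $\hypbar_g$ is freely generated by $v_1$ or $\tau$, according to the parity of $g$, and by the classes $d_3,\dots,d_{g+1}$ of the divisors of curves with a node of given weight; here $d_{g+1}=\delta$. The class $\xi_{irr}$ of the locus where two branch points meet is $\sum_{a\ne b}\ell_{ab}$. Expanding this sum we find
$$
\xi_{irr}+\sum_{m=3}^{g+1}\eps_m\,m(m-1)\,d_m=
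\begin{cases}(4g+2)(v_1+\delta)&\mbox{$g$ even}\\(8g+4)\tau&\mbox{$g$ odd}\end{cases}
$$
which is the main theorem of \cite{cor}. Torsion first appears in the next degree.

\begin{cor}\label{codimtwo}
For every $g\ge2$,
$$
\CH^2(\hypbar_g)\cong \ZZ^{g(g-1)}\oplus\ZZ/24\oplus(\ZZ/2)^{\lfloor g/2\rfloor}
$$
\end{cor}
To see this, work modulo $\theta$. By Propositions \ref{even} and \ref{odd}, the degree two part of $K(\pi_0,S_n)$ has four generators and one relation, namely
$$
\begin{array}{lll}
v_1^2,\ v_2,\ v_1\delta,\ \delta^2\quad&2\delta(v_1+\delta)=0\quad&\mbox{for even $g$}\\
c_1^2,\ c_2,\ \tau^2,\ \tau c_1&2\tau c_1=0&\mbox{for odd $g$}
\end{array}
$$
The coefficients of degree one of $D_S$ form a free group with basis $\delta,l_S,t_S$, where $l_S$ and $t_S$ are the classes of $L$ and $\omega^{-1}$ at the point indexed by $S$. There are $g-2$ orbits of squares $D_S^2$ and $(g-2)^2$ orbits of products of two distinct variables. Altogether we have $g^2$ generators. Relations (\ref{node}) contribute
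$$
\rho_m=\sum_{|S|=m}D_S\Big(2l_S-mt_S-\sum_{T\supsetneq S}\eps_T(|T|-m)D_T\Big)\qquad(3\le m\le g)
$$
This is primitive for odd $m$, and twice a primitive element for even $m$. Relations (\ref{triple}) contribute the sum of the $\ell_{ab}\ell_{ac}$ over all triples of distinct indices. After adding $\sum 2\eps_mm(m-1)\rho_m$, this sum becomes
$$
\rho=\rho_0+\sum_S\eps_S\,(|S|)_3\,D_S\Big(\eps_SD_S-2t_S+2\sum_{T\supsetneq S}\eps_TD_T\Big)
$$
where $\rho_0$ is the class of the triple point locus in $Y_{g+1}$. For even $g$ it is computed from Proposition \ref{even}. For odd $g$ it is $f_*(W(W-t)(W-2t))$, where $t=c_1(\omega^{-1})$, $W=(g+1)t+2\tau$, and $f_*$ sends $t,t^2,t^3$ to $2,\ c_1,\ c_1^2-2c_2$. One finds
$$
\rho_0=\begin{cases}
2g\big((g^2+2)(v_1^2+\delta^2)-4(g^2-1)v_2+6v_1\delta\big)&\mbox{$g$ even}\\
(g^3-g)(c_1^2-2c_2)+24g\tau^2&\mbox{$g$ odd}
\end{cases}
$$
All coefficients of $\rho$ are divisible by $24$. The generator $\sum_{|S|=3}D_S^2$, or $v_1^2$ if $g=2$, has coefficient exactly $24$ and occurs in no other relation. Likewise, apart from $\rho$, only $\rho_m$ involves $l_SD_S$ and $t_SD_S$ with $|S|=m$. Hence the $g$ relations are multiples of distinct members of a basis. One multiplier is $24$, exactly $\lfloor g/2\rfloor$ are $2$, and the others are $1$. This proves the corollary. For $g=2$ the $v_i$ are the Hodge classes, and we recover Larson's quadratic relations $2\delta(v_1+\delta)=24v_1^2-48v_2=0$.

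\medskip
We turn to the three postponed proofs.

\medskip
\noindent\textit{Proof of Lemma \ref{mainlemma}}. Write $X,Y,\eps$ for $X_m,Y_m,\eps_m$. In an object of $Y$, a node of weight $m$ cuts off a single component carrying $m$ points of $W$, which we call a \textit{tail}. Contracting the tails defines a morphism $Y(\pi,G)\to X(\pi,G)$. The bundle $L$ descends after being twisted by $m\eps/2$ times the divisor swept out by the tails, and $\theta$ is unchanged. The curves with a tail form a divisor with normal crossings, with one branch for each tail. Index a tail by the set $S\subset N$ of the points it carries. Let $\caln_S$ be the normal line to the corresponding branch, and let $\calt_S$ be the tangent line to the contracted curve at the image $p_S$ of the tail. The tensor product of the tangent lines at the coarse node is $\caln_S^{\eps}$. Hence the tail minus its node is an affine line with space of translations $\calt_S\otimes\caln_S^{-\eps}$. Sums such as $\bigoplus\caln_S$ will denote direct images from the finite \'etale cover which parametrizes the tails in question.

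For a monomial $\mu=\prod D_S^{k_S}$, let $\overline\calz_\mu$ be the stack of objects of $Y(\pi,G)$ with some of their tails labelled by positive integers, so that the labels $k_S$ and the degrees of the $W_O$ on these tails are as in $\mu$. It is smooth. It has a finite unramified morphism $i_\mu$ to $Y(\pi,G)$, with normal bundle $\bigoplus\caln_S$, and a contraction morphism $\varphi_\mu$ to $X(\pi\mu,G_\mu)$. We define $\sigma$ by sending the orbit sum of $\alpha\mu$ to
\begin{equation}\label{defsigma}
i_{\mu*}\Big(c_{top}\big(\bigoplus_{k_S>0}\caln_S^{\oplus(k_S-1)}\big)\cdot\varphi_\mu^*\alpha\Big)
\end{equation}
The last assertion of the lemma is then clear.

Let us check that $\sigma$ is a homomorphism of systems. The morphisms $Y(\pi',H)\to Y(\pi,G)$ are transverse to the boundary, and the preimage of $\overline\calz_\mu$ is the disjoint union of the analogous stacks for the $H$-orbits of $\pi'$-monomials in $G\mu$. So $\sigma$ commutes with restriction. If $\pi'=\pi$, the stack attached to $H$ and $\mu$ is finite and flat over
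$$
\overline\calz_\mu\times_{X(\pi\mu,G_\mu)}X(\pi\mu,H_\mu)
$$
since it only adds a decomposition of the divisors on the labelled tails. Hence, on the summand of $\mu$, both $\tr\circ\,\sigma$ and $\sigma\circ\tr$ are obtained by pushing $\alpha$ forward to $X(\pi\mu,G_\mu)$, applying (\ref{defsigma}), and multiplying by an integer. By the normalization of the transfers, in both cases this integer is $[G_\mu:H_\mu]$ divided by the degree of $X(\pi\mu,H_\mu)$ over $X(\pi\mu,G_\mu)$. So $\sigma$ commutes with transfer. Finally, the fibre product of two of the morphisms $i$ is a disjoint union indexed by the $G$-orbits of pairs $(\mu',\mu'')$ of monomials of the given types with $\mu=\mu'\mu''\ne0$. The corresponding piece is the pullback to $\overline\calz_\mu$ of the cover $X(\pi\mu,G_{\mu'}\cap G_{\mu''})\to X(\pi\mu,G_\mu)$, which is \'etale of degree $[G_\mu:G_{\mu'}\cap G_{\mu''}]$. Its excess bundle is the sum of the $\caln_S$ over the sets common to $\mu'$ and $\mu''$. By the excess intersection formula, $\sigma$ is multiplicative.

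To prove bijectivity, stratify $Y(\pi,G)$ by the loci $\calz_\nu$ of objects whose tails are exactly those of a square-free monomial $\nu$. In $X(\pi\nu,G_\nu)$ the points $p_S$ have multiplicity $m$, so they are distinct from each other and from the rest of $W$. Let $\calb_\nu$ be the stack of objects of $X(\pi\nu,G_\nu)$ together with a line $\caln_S$ for each $p_S$. Take the barycentre of $W$ as the origin on each tail. The divisors on the tail are then given by monic polynomials subject to one linear condition, and the positivity of $\omega\otimes L$ is automatic. Thus $\calz_\nu$ is a vector bundle over $\calb_\nu$. Moreover,
\begin{equation}\label{stratum}
\CH^*(\calz_\nu)=\CH^*(\calb_\nu)=\bigoplus_{\kappa\bmod G_\nu}\CH^*X(\pi\nu,G_{\kappa\nu})
\end{equation}
Here $\kappa=\prod D_S^{k_S}$ runs through all monomials in the variables of $\nu$, and its summand is embedded by multiplying by $c_{top}(\bigoplus\caln_S^{\oplus k_S})$ and pushing forward. In fact, $\calb_\nu$ is approximated by bundles over $X(\pi\nu,G_\nu)$ whose fibre is a product of copies of $\PP^r$, permuted by monodromy. The cell decomposition of the fibre shows that the summands span. Multiplying by the classes with exponents $r-k_S$ and integrating along the fibre shows that their sum is direct.

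The Euler class of the normal bundle of $\calz_\nu$ acts on (\ref{stratum}) by $\kappa\mapsto\kappa\nu$, so it is not a zero divisor. Therefore the localization sequences for the filtration by the number of tails are short exact, and a class on $Y(\pi,G)$ is determined by its restrictions to the $\calz_\nu$. On the graded pieces, $\sigma$ identifies the summand of $\kappa\nu$ with the summand of $\kappa$ in (\ref{stratum}). So $\sigma$ is bijective. The excess formula also shows that the $\kappa$-component of the restriction of $\sigma(\sum\alpha_\mu\mu)$ to $\calz_\nu$ is the restriction of $\alpha_\kappa$.

It remains to compare $\sigma(\per(A,B))$ and $\Delta(A,B)$ on each $\calz_\nu$. We use the norm $\Nm$ of Fulton and MacPherson \cite{fm} for the finite \'etale cover $u$ whose fibre is the set of tails. It is multiplicative and commutes with base change. It sends $c_{top}(F)$ to $c_{top}(u_*F)$, and a locally constant integer to the product of its values on a fibre. The norm of a sum is obtained by choosing a summand at each point of the fibre, taking the norm on the cover which parametrizes these choices, and pushing forward.

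Put $t_S=c_1(\calt_S)$ and $y_S=c_1(\caln_S)$. Let two divisors of degrees $a$ and $b$ be given on an affine line with space of translations $U$. The sections of the line bundle of the first, restricted to the second, have a filtration with quotients $U^a,U^{a-1},\dots,U^{a-b+1}$. The same holds for two multiples of a smooth point with tangent line $U$. Hence, if $\Phi$ denotes the contribution of the part of $W_B$ off the tails, we have
\begin{align*}
\Delta(A,B)&=\Phi\cdot\Nm\big((a_S)_{b_S}(t_S-\eps y_S)^{b_S}\big)&&\mbox{on }\calz_\nu\\
\Delta(A_\kappa,B_\kappa)&=\Phi\cdot\Nm\big((a_S-k_S)_{b_S-k_S}\,t_S^{b_S-k_S}\big)&&\mbox{on }X(\pi\nu,G_{\kappa\nu})
\end{align*}
Now take the norm of the identity
\begin{equation}\label{binomial}
(a)_b(t-\eps y)^b=\sum_k(-\eps)^k\,k!\binom ak\binom bk\,(a-k)_{b-k}\,t^{b-k}y^k
\end{equation}
Since $\Nm(y_S^{k_S})=c_{top}(\bigoplus\caln_S^{\oplus k_S})$, the $\kappa$-component of $\Delta(A,B)$ is $q_\kappa\Delta(A_\kappa,B_\kappa)$, as required.

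\hfill q.e.d.

\medskip
\noindent\textit{Proof of Proposition \ref{even}}. The bundle $L\otimes\omega^{g/2}$ has degree $1$, or bidegree $(\frac12,\frac12)$, so we are dealing with the polarized twisted conics of \cite{dlv}. Its direct image $V$ has rank two, and we let $v_1,v_2$ be the Chern classes of $V$. The smooth locus of $P$ maps to $\PP(V)$. This map is an isomorphism on smooth fibres, and contracts the two components of a nodal fibre to distinct points. Near a node $[\{\xi\eta=s\}/\pm1]$ it is $(\xi:\eta)$. Hence, if $x$ is the class of $L\otimes\omega^{g/2}$, the tangent class on the smooth locus is $2x-v_1-\delta$. Moreover, the pullback of the diagonal of $\PP(V)$ is the diagonal of $P$ plus the reduced divisor where the two points lie on the same component of a nodal fibre. This gives the formulas for $\Delta(a,b)$ and $\theta$.

For nodal $P$, a maximal torus of $\Aut(P,L)$ rescales $\xi$, $\eta$ and a generator $\zeta$ of $L\otimes\omega^{g/2}$, modulo a simultaneous change of sign. Its characters have a basis given by $\xi\zeta,\ \eta\zeta,\ \xi\eta$. So the action on $V$ and on the normal line to $Z_e$ identifies the reductive quotient of $\Aut(P,L)$ with $\Gamma\times\GG_m$, where $\Gamma$ is the normalizer of a maximal torus in $GL_2$. It follows that $\CH^*(Z_e)$ is a polynomial ring in the normal class $D_e$. The coefficient ring is the $GL_2$-equivariant Chow ring of the complement of the diagonal in $\Sym^2\PP^1$ or in $\PP^1\times\PP^1$, according as $e$ is symmetric or not. The ideal of classes supported on the diagonal is generated by $2\gamma_e$ and $\gamma_e(\gamma_e+v_1)$ in the first case, and by $\gamma_e$ in the second.

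Define a map to $K$ as in (\ref{defsigma}), using the morphism to $\PP(V)$ in place of the contraction. As in the proof of Lemma \ref{mainlemma}, it is a homomorphism of systems. The locus of smooth curves has Chow ring $K^0$, and $D_e$ is not a zero divisor on $Z_e$. So the map is onto with the stated kernel, and classes are determined by their restrictions to the strata.

On the locus of smooth curves there is no torsion, and $\Delta(A,B)$ is the permanent. On $Z_e$ we repeat the computation with (\ref{binomial}), taking the two components as tails, with $\eps=1$ and $y=D_e$ for both. The only difference arises when $e$ is symmetric. Then $\Nm(D_e)=D_e(D_e+\gamma_e)$ rather than $D_e^2$, since $\gamma_e$ is the class of the sign character of $\Gamma$. In this case $a=b=|A|/2$, and $\Nm(D_e)^k$ comes with the factor $(a!\binom ak)^2$, which is even for $a\ge2$. As $2\gamma_e=0$, a correction is needed only when $|A|=2$, and it equals $\gamma_eD_e$.

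\hfill q.e.d.

\medskip
\noindent\textit{Proof of Proposition \ref{odd}}. If $|O|=2d+1$, no halving is symmetric, and $K'$ is the Chow ring of the locus of smooth curves. The $\GG_m$-gerbe of line bundles of degree one over this locus has Chow ring $K^0(\pi,G)[\tau]$. The class $h_O-dv_1$ belongs to a line bundle of weight one, whose torsor maps isomorphically to the base. This proves the first case of (i). It also shows that $K'$ embeds in $K^0(\pi,G)[\tau]$, so that its elements are determined by their values.

For the second case we use the theorem of Edidin and Fulghesu \cite{efnodal}. It says that the stack of rational curves with at most one node is the locus of forms of rank at least two in $\Sym^2E\otimes\det E^{-1}$ over $BGL_3$, and that its Chow ring is $\ZZ[c_1,c_2,c_3]/(4c_3,2c_1c_3,c_1^2c_3)$. Let $t$ be the hyperplane class of the plane containing the conic. The node is the zero locus of a section of $E\otimes\det E^{-1}(1)$, so it has class $2c_3-c_1(t^2-c_1t+c_2)$. This locus is open in a vector bundle over the plane. Hence its Chow ring is generated over $\ZZ[c_1,c_2,c_3]$ by $1,t,t^2$, and the pushforwards of $1,t,t^2,t^3$ from it to the base are
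\begin{equation}\label{push}
-c_1,\qquad 0,\qquad 2c_3,\qquad c_1c_3
\end{equation}
Our stack is obtained from the product of $B\GG_m$ and the bundles of lines in the $E_{d_O}$ by removing, for each $O$, the sections which vanish at the node. Over the nodal locus these form a hyperplane subbundle of class $z_O+d_Ot$. Multiplying this class by $1,t,t^2$ and using (\ref{push}) gives the remaining relations in (i).

A non-symmetric $Z_e$ has Chow ring $\ZZ[\tau,t',t'']$, and its normal class $-t'-t''$ is not a zero divisor. The torus-equivariant smoothing of the nodal fixed datum shows that every class satisfies the congruence in (ii). The localization sequence then gives (ii). In (iii), the formula for $\theta$ is its definition, and the values of $\Delta(A,B)$ are computed as in the proof of Lemma \ref{mainlemma}. The last formula comes from the inclusion $\calo(W_A-W_B)\subset\calo(W_A)$.

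As for (iv), in the second case of (i) the only relations of degree at most two are the $c_1z_O$. In these degrees the smooth fixed data detect polynomials in $\tau,c_2,z_O$, and the symmetric nodal one detects $c_1,c_1^2,\tau c_1$. The Chow ring of a non-symmetric $Z_e$ is generated over $\ZZ[\tau,c_1,c_2]$ by $1$ and $t'$. Together with (i) and (ii), this proves the first sentence of (iv). Together with (\ref{push}), and since $t$ vanishes at the node along the non-symmetric $Z_e$, it also shows that classes supported on nodal curves are combinations of classes of degree at most two, with coefficients in $\ZZ[\tau,c_1,c_2,c_3]$.

Every transfer is a multiple of a composition of pushforwards, each of which merges two orbits, of cardinalities $a$ and $b$ say. We use induction on $a$. Over smooth curves, let $h$ be the sum of the $x_i$ in the first orbit, and put
$$
y=\sum_{i<j}(x_i+x_j-v_1)^2=\Big(h-\frac a2v_1\Big)^2-\frac{a(a-2)}4c_2
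$$
where the sum is over pairs in that orbit. This is zero if $a=1$. If $a>2$, it is a pushforward from the pattern in which the first orbit is split in parts of cardinalities $2$ and $a-2$. By the proof of (i), over smooth curves the Chow ring of the source is generated as an algebra over that of the target as follows. If the target has an odd orbit, it is generated by $h$. If not, and $a$ is even, it is generated by $h-av_1/2$. Otherwise it is generated by $v_1$ and $v_2$, where $h=(a-1)v_1/2$, so that $y=v_2-(a-1)^2c_2/4$ and $v_1^2=4v_2-c_2$. In all three cases its quotient by $y$ is generated as a module in degrees at most one. If $a=2$, the ring itself is generated as a module in degrees at most two, by the projective bundle relation.

Thus, modulo the submodule generated in degrees at most two, every class is zero if $a\le2$, and is a pushforward from the split pattern if $a>2$. The transfer of such a pushforward is computed by merging first the orbits of cardinalities $a-2$ and $b$, and then those of cardinalities $2$ and $a+b-2$. Both steps are covered by the induction.

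\hfill q.e.d.

\end{document}
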